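\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Kk}{{\mathcal K}}
\newcommand{\Ll}{{\mathcal L}}
\newcommand{\Dd}{{\mathcal D}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\bE}{{\bf E}}
\newcommand{\s}{{\mathfrak s}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\im}{{\rm im\,}}
\newcommand{\id}{{\rm id}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\less}{\smallsetminus}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\hPhi}{\widehat\Phi}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{subsection}

\title{Taming Kuranishi atlases by extending functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McDuff and Wehrheim proved that a filtered weak topological Kuranishi atlas can be
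shrunk to a tame atlas with Hausdorff virtual neighbourhood and an admissible metric,
and that the result is unique up to concordance. We give a short proof of their
theorem. Existence, the Hausdorff property and the metric all come from one version
of the Tietze extension theorem, and the concordance is given by a formula.
The proof also shows that every tame atlas, preshrunk or not, has an admissible metric.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent{\bf Historical Background:}
A Kuranishi atlas describes a compact space $X$ by finitely many zero sets of sections
$\s_I:U_I\to\E_I$. In order to perturb these sections one would like to glue the domains
$U_I$ into a Hausdorff space in which each of them is embedded. The main theorem of
McDuff and Wehrheim \cite[Theorem~3.1.9]{MW} says that this is possible after passing to
a \emph{tame shrinking}, and that any two choices are concordant. It goes back to
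\cite{MW0} and underlies the constructions of virtual fundamental classes in
\cite{MWiso,Mc}. These papers quote the original proof, and we know of no other.

The closest independent results are the shrinking theorems for good coordinate systems
of Fukaya--Oh--Ohta--Ono \cite{FOOO} and Yang \cite{Y}. In a good coordinate system any
two overlapping charts are related by a coordinate change, which is not so in an atlas.
Moreover, \cite{FOOO} allows the domains of coordinate changes to be shrunk independently
of the charts, and is not concerned with tameness or concordance.

\medskip
\noindent{\bf Purpose of this paper:}
We prove all of \cite[Theorem~3.1.9]{MW} from the definitions, in the slightly stronger
form of Theorem~\ref{thm:main}. Apart from elementary point set topology we use only
Tietze's theorem: \emph{a continuous function $A\to[0,1]$ on a closed subset of a
metrizable space $M$ extends to a continuous function $M\to[0,1]$.}
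The further results of \cite{MW}, on general cobordisms and on reductions, are not
part of that theorem and are not treated here.

\medskip
\noindent{\bf Main Ideas and Results:}
The proof in \cite{MW} works with subsets of the domains. We work with functions on the
domains that are preserved by the coordinate changes. Lemma~\ref{le:ext} extends such
functions from chart to chart \emph{without creating new zeros}. The four parts of the
proof then go as follows.

\begin{itemize}
\item[(a)] \emph{Hausdorff property, embeddings and metric.}
Extending bump functions gives a continuous injection of the virtual neighbourhood into
the Hilbert cube that embeds each domain (Proposition~\ref{prop:cube}). This yields all
three statements at once. It replaces the analysis of the equivalence relation and of
the quotient topology in \cite[\S3.2]{MW}, as well as the metrization argument of
\cite[Propositions~3.1.16, 3.3.8]{MW}, which needs a second shrinking.

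\item[(b)] \emph{Tame shrinkings.}
Extending distance functions from $X$ gives one function $g_i$ for each basic chart. The
new domains are the sets $\{\max_{i\in I}g_i<\delta\}$ for a single small $\delta$
(Proposition~\ref{prop:shrink}), and tameness can be read off from this description.
This replaces the two-stage iteration of \cite[Proposition~3.3.5]{MW} and the lemma on
prescribed intersections \cite[Lemma~3.3.6]{MW} on which it rests.

\item[(c)] \emph{Concordances.}
The footprints in (b) can be made to contain any given compact sets. So two tame
shrinkings can both be intersected with a third, which reduces uniqueness to the easy
special case noted in \cite[Remark~4.2.8]{MW}; see Proposition~\ref{prop:conc}. The
shrinking construction need not be repeated with collars as in \cite[Theorem~4.2.7]{MW}.

\item[(d)] \emph{Collared metrics.}
We patch maps to normed spaces by a partition of unity on $[0,1]$
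(Proposition~\ref{prop:collar}). The triangle inequality is then automatic, and the
interpolation, stretching and gluing of metrics in \cite[\S4.2]{MW} are not needed.
\end{itemize}

\medskip
\noindent{\bf Relation to Other Work:}
Several ingredients are borrowed. Indexing $X$ by the empty set, and letting the maps run
from closed subsets of larger charts to smaller charts, follows Pardon's implicit atlases
\cite[Definition~3.1.1]{P}; the empty index also appears in \cite{MW}. Compatible
functions are the strongly continuous maps of the theory of Kuranishi structures
\cite{FOOO1}, and Joyce \cite[Remark~3.14]{J} observed that suitable such functions force
a glued space to be Hausdorff. Shrinking towards compact parts of the zero sets, with
$\delta$ chosen by compactness, is the method of \cite{FOOO}. Lemma~\ref{le:ext} adapts the
classical cell by cell extension of functions over a CW complex. The maps in (a) and (d)
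are modelled on the embeddings of Urysohn and Kuratowski. Smaller debts to \cite{MW} are
noted where they occur.

\section{Topological Kuranishi atlases}

This section recalls the definitions from \cite{MW} and states the theorem.
We fix a compact metrizable space $X$. An embedding is a homeomorphism onto its image,
and $V\sqsubset U$ means that $V$ has compact closure in $U$.

\subsection{Charts, filtrations and tameness}

\begin{defn}\label{def:atlas}
A {\bf chart} for $X$ consists of separable, locally compact, metrizable spaces $U$ and
$\E$, a continuous map $\pr:\E\to U$ with two continuous sections $0,\s:U\to\E$, and a
homeomorphism $\psi$ from the {\bf zero set} $\s^{-1}(0):=\{x\,|\,\s(x)=0(x)\}$ onto an
open subset of $X$, the {\bf footprint}.

A {\bf weak atlas} $\Kk$ consists of an open cover $X=F_1\cup\dots\cup F_N$ and the
following data, indexed by the nonempty sets $I\subset\{1,\dots,N\}$ with
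$F_I:=\bigcap_{i\in I}F_i\ne\emptyset$.
\begin{itemize}
\item For each $I$, a chart $(U_I,\E_I,\s_I,\psi_I)$ with footprint $F_I$.
\item For $I\subset J$, an open set $U_{IJ}\subset U_I$ with
$U_{IJ}\cap\s_I^{-1}(0)=\psi_I^{-1}(F_J)$, and embeddings
$$
\phi_{IJ}:U_{IJ}\to U_J,\qquad \hPhi_{IJ}:\pr_I^{-1}(U_{IJ})\to\E_J
$$
that intertwine $\pr$, $0$ and $\s$, and satisfy $\phi_{IJ}\circ\psi_I^{-1}=\psi_J^{-1}$
on $F_J$. For $I=J$ these {\bf coordinate changes} are the identities of $U_I$ and $\E_I$.
\end{itemize}
For $I\subset J\subset K$ we require the {\bf weak cocycle condition}: the equations
$\hPhi_{JK}\circ\hPhi_{IJ}=\hPhi_{IK}$, and hence $\phi_{JK}\circ\phi_{IJ}=\phi_{IK}$, hold
wherever both sides are defined. The {\bf strong cocycle condition} asks in addition that
$\phi_{IJ}^{-1}(U_{JK})=U_{IK}$.
\end{defn}

\begin{defn}\label{def:tame}
A {\bf filtration} of $\Kk$ is a family of closed sets $\E_{IJ}\subset\E_J$, for
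$I\subset J$, such that
\begin{itemize}
\item[(F1)] $\E_{JJ}=\E_J$ and $\E_{\emptyset J}=\im 0_J$;
\item[(F2)] $\hPhi_{JK}\bigl(\E_{IJ}\cap\pr_J^{-1}(U_{JK})\bigr)
=\E_{IK}\cap\pr_K^{-1}(\im\phi_{JK})$ for $I\subset J\subset K$;
\item[(F3)] $\E_{HJ}\cap\E_{IJ}=\E_{(H\cap I)J}$ for $H,I\subset J$;
\item[(F4)] $\im\phi_{IJ}$ is an open subset of $S_{IJ}:=\s_J^{-1}(\E_{IJ})$.
\end{itemize}
Put $U_{IJ}:=\emptyset$ if $F_J=\emptyset$. A filtered weak atlas is {\bf tame} if
\begin{itemize}
\item[(T1)] $U_{IJ}\cap U_{IK}=U_{I(J\cup K)}$ for $I\subset J,K$;
\item[(T2)] $\phi_{IJ}(U_{IK})=U_{JK}\cap S_{IJ}$ for $I\subset J\subset K$.
\end{itemize}
\end{defn}

The sets $S_{IJ}\subset U_J$ are closed, and by (F1) and (F3) they satisfy
\begin{equation}\label{eq:S}
S_{JJ}=U_J,\qquad S_{\emptyset J}=\s_J^{-1}(0),\qquad S_{HJ}\cap S_{IJ}=S_{(H\cap I)J}.
\end{equation}

\begin{rmk}\label{rmk:empty}\rm
From now on \emph{every} subset of $\{1,\dots,N\}$ is an index. If $F_J=\emptyset$ we use
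the empty chart. For the empty index we take $U_\emptyset=\E_\emptyset=F_\emptyset=X$, with
$\pr$, $0$, $\s$, $\psi$ all equal to the identity, and
$$
U_{\emptyset J}=F_J,\qquad \phi_{\emptyset J}=\psi_J^{-1},\qquad
\hPhi_{\emptyset J}=0_J\circ\psi_J^{-1}.
$$
The new cases of the conditions above hold automatically. For example, (T1) and (T2) for
$I=\emptyset$ read $F_J\cap F_K=F_{J\cup K}$ and
$\psi_J^{-1}(F_K)=U_{JK}\cap\s_J^{-1}(0)$.
\hfill$\Diamond$
\end{rmk}

\begin{defn}\label{def:real}
Let $\Kk$ be tame. Its {\bf virtual neighbourhood} $|\Kk|$ is the quotient space of
$\bigsqcup_I U_I$ by the equivalence relation generated by $x\sim\phi_{IJ}(x)$. Likewise
$|\bE_\Kk|$ is the quotient of $\bigsqcup_I\E_I$ by the relation generated by
$e\sim\hPhi_{IJ}(e)$. Both projections are denoted $\pi$. A metric on the set $|\Kk|$ is
{\bf admissible} if it is bounded and pulls back to a metric on each $U_I$ that induces
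the topology of $U_I$.
\end{defn}

Including the empty index does not change these spaces. Indeed, $\psi_I^{-1}(p)$ and
$\psi_J^{-1}(p)$ are already identified through the chart $I\cup J$, and the resulting map
from $X$ to the quotient is continuous on each $F_i$. The same applies to the bundles.

\subsection{Shrinkings, concordances and the main theorem}

\begin{defn}\label{def:shr}
A {\bf shrinking} $\Kk'$ of a filtered weak atlas $\Kk$ is given by open sets
$U'_I\sqsubset U_I$, with $U'_\emptyset=X$, whose footprints
$F'_I:=\psi_I(U'_I\cap\s_I^{-1}(0))$ satisfy $F'_I=\bigcap_{i\in I}F'_i$ and
\begin{equation}\label{eq:cover}
X=F'_1\cup\dots\cup F'_N,\qquad F'_I\neq\emptyset\ \text{ whenever }\ F_I\ne\emptyset .
\end{equation}
The charts and the filtration are restricted to the sets $U'_I$, and the coordinate
changes to
\begin{equation}\label{eq:UIJ}
U'_{IJ}:=U'_I\cap\phi_{IJ}^{-1}(U'_J).
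\end{equation}
A tame shrinking of a tame shrinking of $\Kk$ is called a {\bf preshrunk tame shrinking}
of $\Kk$.
\end{defn}

Since zero sets are closed, we have $F'_i\sqsubset F_i$. A shrinking is again a filtered
weak atlas. Here only (F2) and (F4) need comment. For (F2), intersect both sides of the
identity for $\Kk$ with $\pr_K^{-1}(\phi_{JK}(U'_{JK}))$ and use that $\hPhi_{JK}$ covers
the injective map $\phi_{JK}$. For (F4), note that $\phi_{IJ}:U_{IJ}\to S_{IJ}$ is an open
map. By \eqref{eq:UIJ}, a shrinking of a shrinking of $\Kk$ is a shrinking of $\Kk$.

\begin{rmk}\label{rmk:check}\rm
To see that open sets $U'_I\sqsubset U_I$ with $U'_\emptyset=X$ define a tame shrinking,
it is enough to check \eqref{eq:cover}, and (T1), (T2) for the sets \eqref{eq:UIJ}.
Indeed $F'_J=U'_{\emptyset J}$, so the identity $F'_J=\bigcap_{i\in J}F'_i$ follows from
(T1). In (T2) we may keep the original sets $S_{IJ}$, because $U'_{JK}\subset U'_J$.
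\hfill$\Diamond$
\end{rmk}

Let $A^0_\eps=[0,\eps)$ and $A^1_\eps=(1-\eps,1]$. A {\bf tame concordance} from $\Kk^0$
to $\Kk^1$ is a tame atlas on $[0,1]\times X$ with boundary collars on which its charts,
coordinate changes and filtration are the products of $A^\alpha_\eps$ with those of
$\Kk^\alpha$, for $\alpha=0,1$; see \cite[\S4.1]{MW}. Ours will be of the following
concrete kind. Multiplying all data of $\Kk$ by $[0,1]$ gives a filtered weak atlas
$[0,1]\times\Kk$ on $[0,1]\times X$. Let $\Kk^0,\Kk^1$ be tame shrinkings of $\Kk$, and
let $\Ll$ be a tame shrinking of $[0,1]\times\Kk$ whose domains $L_I$ satisfy
\begin{equation}\label{eq:collar}
L_I\cap(A^\alpha_\eps\times U_I)=A^\alpha_\eps\times U^\alpha_I\qquad(\alpha=0,1).
\end{equation}
By \eqref{eq:UIJ} all data of $\Ll$ are then products over $A^\alpha_\eps$. So $\Ll$ is a
tame concordance, with the inclusions as collars.

The coordinate changes of $\Ll$ preserve the first coordinate, which therefore descends
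to a function $\tau:|\Ll|\to[0,1]$, and
$\tau^{-1}(A^\alpha_\eps)=A^\alpha_\eps\times|\Kk^\alpha|$ as sets. Given admissible
metrics $d^\alpha$ on $|\Kk^\alpha|$ and $D$ on $|\Ll|$, one calls $(\Ll,D)$ a
{\bf metric tame concordance} from $(\Kk^0,d^0)$ to $(\Kk^1,d^1)$ if, for some possibly
smaller $\eps>0$,
\begin{equation}\label{eq:metcollar}
D\bigl((t,x),(t',x')\bigr)=|t-t'|+d^\alpha(x,x'),\qquad
D\bigl(q,(t,x)\bigr)\ge\eps-|t-\alpha|
\end{equation}
for all $(t,x),(t',x')\in A^\alpha_\eps\times|\Kk^\alpha|$ and all $q\in|\Ll|$ outside this
collar \cite[Definition~4.2.1]{MW}.

\begin{thm}\label{thm:main}
Let $\Kk$ be a filtered weak atlas.
\begin{itemize}
\item[(i)] $\Kk$ has a preshrunk tame shrinking.
\item[(ii)] Every tame atlas $\Kk'$, and in particular every tame shrinking of $\Kk$,
satisfies the strong cocycle condition and has an admissible metric. The spaces $|\Kk'|$
and $|\bE_{\Kk'}|$ are Hausdorff in the quotient topology. The maps $\pi:U'_I\to|\Kk'|$ and
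$\pi:\E'_I\to|\bE_{\Kk'}|$ are embeddings, and $|\pr|\circ\pi=\pi\circ\pr_I$ for a
continuous map $|\pr|:|\bE_{\Kk'}|\to|\Kk'|$.
\item[(iii)] Any two tame shrinkings $\Kk^0,\Kk^1$ of $\Kk$, with any admissible metrics,
are joined by a metric tame concordance that has all the properties in {\rm(ii)}. It is a
shrinking of $[0,1]\times\Kk$, and can be chosen preshrunk if $\Kk^0$ and $\Kk^1$ are.
\end{itemize}
\end{thm}

\begin{proof}
For (i), apply Proposition~\ref{prop:shrink} twice. In (ii), the map $|\pr|$ exists
because $\hPhi_{IJ}$ covers $\phi_{IJ}$, and the rest is Lemma~\ref{le:tame} and
Proposition~\ref{prop:cube}. The concordance in (iii) and its metric are constructed in
Propositions~\ref{prop:conc} and~\ref{prop:collar}. It is a tame atlas on $[0,1]\times X$,
so (ii) applies to it.
\end{proof}

\section{Taming by compatible functions}

This section proves parts (i) and (ii) of Theorem~\ref{thm:main}. We isolate the structure
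that is needed to extend functions. We then find it on the whole of a tame atlas, and near
the zero sets of a filtered weak atlas. Distances $\dist$ are taken in metrics bounded
by $1$, with $\dist(x,\emptyset)=1$.

\subsection{The extension lemma}

\begin{defn}\label{def:desc}
A {\bf descending system} consists of metrizable spaces $M_J$ for
$J\subset\{1,\dots,N\}$, together with closed subsets $M_{IJ}\subset M_J$ and continuous
maps $\rho_{IJ}:M_{IJ}\to M_I$ for $I\subset J$, such that
\begin{itemize}
\item[(D1)] $M_{JJ}=M_J$, $\rho_{JJ}=\id$, and $M_{HJ}\cap M_{IJ}=M_{(H\cap I)J}$ for
$H,I\subset J$;
\item[(D2)] $\rho_{IJ}(M_{HJ})\subset M_{HI}$ and $\rho_{HI}\circ\rho_{IJ}=\rho_{HJ}$ on
$M_{HJ}$, for $H\subset I\subset J$.
\end{itemize}
Let $\Dd$ be a collection of indices that is closed under taking subsets. Continuous
functions $f_J:M_J\to[0,1]$, $J\in\Dd$, are {\bf compatible} if $f_J=f_I\circ\rho_{IJ}$
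on $M_{IJ}$ whenever $I\subset J\in\Dd$.
\end{defn}

\begin{lemma}\label{le:ext}
Every compatible family $(f_J)_{J\in\Dd}$ extends to a compatible family over all indices
that has {\bf no new zeros}: each of its zeros is carried by a composite of maps
$\rho_{IJ}$ to a zero of one of the given functions.
\end{lemma}

\begin{proof}
It suffices to add one minimal index $J\notin\Dd$ at a time. For $H,I\subsetneq J$ and
$G=H\cap I$, the functions $f_H\circ\rho_{HJ}$ and $f_I\circ\rho_{IJ}$ both equal
$f_G\circ\rho_{GJ}$ on $M_{HJ}\cap M_{IJ}=M_{GJ}$, by (D2) and compatibility. So these
functions combine to a continuous function on the closed set
$A=\bigcup_{I\subsetneq J}M_{IJ}$. Let $\tilde f:M_J\to[0,1]$ be a Tietze extension of it,
and put
$$
f_J:=\max\bigl(\tilde f,\ \dist(\cdot,A)\bigr).
$$
This is compatible with the earlier functions. Any zero of $f_J$ lies in some $M_{IJ}$ with
$I\subsetneq J$, and $\rho_{IJ}$ takes it to a zero of $f_I$.
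\end{proof}

\subsection{The Hausdorff property and admissible metrics}

The first lemma repeats the short computations of \cite[Lemmas~3.1.11, 3.1.12]{MW}.

\begin{lemma}\label{le:tame}
A tame atlas satisfies the strong cocycle condition. Moreover,
$(U_J,\im\phi_{IJ},\phi_{IJ}^{-1})$ and $(\E_J,\im\hPhi_{IJ},\hPhi_{IJ}^{-1})$ are
descending systems.
\end{lemma}

\begin{proof}
For $I\subset J\subset K$ we have $U_{IK}\subset U_{IJ}$ by (T1). Then (F4) and (T2) give
$\phi_{IJ}^{-1}(U_{JK})=\phi_{IJ}^{-1}(U_{JK}\cap S_{IJ})=U_{IK}$. This is the strong
cocycle condition, and it implies (D2) for both systems. Next, (T2) for
$I\subset J\subset J$ and (F2) for $I\subset I\subset J$ give
$$
\im\phi_{IJ}=S_{IJ},\qquad \im\hPhi_{IJ}=\E_{IJ}\cap\pr_J^{-1}(S_{IJ}).
$$
These sets are closed, and they satisfy (D1) by (F3) and \eqref{eq:S}.
\end{proof}

\begin{prop}\label{prop:cube}
Let $\Kk$ be tame. There is a continuous injection $\Theta:|\Kk|\to[0,1]^{\mathbb N}$ such
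that $\Theta\circ\pi$ embeds each $U_I$. The same holds for $|\bE_\Kk|$ and the $\E_I$.
Consequently $|\Kk|$ and $|\bE_\Kk|$ are Hausdorff, $\pi$ embeds each $U_I$ and each
$\E_I$, and $|\Kk|$ has an admissible metric.
\end{prop}

\begin{proof}
Since $U_I$ is separable, locally compact and metrizable, it carries a countable family
$\Hh_I$ of continuous functions $h:U_I\to[0,1]$, each equal to $1$ outside a compact set,
with the following property. For every point $x$ and neighbourhood $O$ of $x$, some
$h\in\Hh_I$ vanishes at $x$ and equals $1$ outside $O$. In particular the map
$(h)_{h\in\Hh_I}$ embeds $U_I$ in $[0,1]^{\Hh_I}$.

\medskip\noindent
{\bf Claim:} {\it For each $h\in\Hh_I$ there is a continuous function
$\hat h:|\Kk|\to[0,1]$ with $\hat h\circ\pi=h$ on $U_I$ and
$\hat h^{-1}(0)\subset\pi(U_I)$.}

\medskip
For $H\subset I$ define $f_H:U_H\to[0,1]$ to be $h\circ\phi_{HI}$ on the open set
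$U_{HI}$, and $1$ elsewhere. The embedding $\phi_{HI}$ has closed image, so $f_H=1$ outside
a compact subset of $U_{HI}$. Hence $f_H$ is continuous. For $G\subset H\subset I$ the
strong cocycle condition gives $f_H\circ\phi_{GH}=f_G$ on $U_{GH}$. So Lemma~\ref{le:ext}
extends the family $(f_H)_{H\subset I}$ to all indices, and the extension descends to a
continuous function $\hat h$ on $|\Kk|$. There are no new zeros, so every zero of $\hat h$
is represented by a zero of some $f_H$ with $H\subset I$. Such a point lies in $U_{HI}$,
and hence is equivalent to a point of $U_I$. This proves the Claim.

\medskip
Let $\Theta$ have as components the functions $\hat h$, for all $I$ and all $h\in\Hh_I$.
Then $\Theta$ is continuous, and $\Theta\circ\pi$ embeds $U_I$ because some of its
components already do. Suppose that $\Theta(p)=\Theta(q)$, where $p=\pi(x)$ with
$x\in U_I$. Choose $h\in\Hh_I$ with $h(x)=0$. Then $\hat h(q)=0$, so $q\in\pi(U_I)$ by the
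Claim. As $\Theta\circ\pi$ is injective on $U_I$, we get $p=q$.

Thus $|\Kk|$ injects continuously into a Hausdorff space, and so is Hausdorff. The map
$\pi|_{U_I}$ is an embedding because $\Theta\circ\pi|_{U_I}$ is one. Any metric that induces
the product topology on $[0,1]^{\mathbb N}$ pulls back under $\Theta$ to an admissible
metric. By Lemma~\ref{le:tame}, the argument applies word for word with $\E_I$,
$\pr_I^{-1}(U_{IJ})$, $\hPhi_{IJ}$ in place of $U_I$, $U_{IJ}$, $\phi_{IJ}$.
\end{proof}

\subsection{Tame shrinkings}

In a filtered weak atlas the maps $\phi_{IJ}^{-1}$ need not be defined on all of $S_{IJ}$,
nor satisfy (D2). We discard the points where they fail. Formula \eqref{eq:M} below is a
variant of the removal in Step~B of the proof of \cite[Proposition~3.3.5]{MW}.

\begin{lemma}\label{le:weak}
Let $\Kk$ be a filtered weak atlas. There are open neighbourhoods $M_J\subset U_J$ of the
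zero sets such that $M_{IJ}:=M_J\cap S_{IJ}$ lies in $\im\phi_{IJ}$, and
$(M_J,M_{IJ},\phi_{IJ}^{-1})$ is a descending system.
\end{lemma}

\begin{proof}
For $H\subset J$ let $V_{HJ}:=\bigcap_{H\subset I\subset J}\phi_{HI}^{-1}(U_{IJ})$. This is
an open subset of $U_{HJ}$ that contains $\psi_H^{-1}(F_J)$. On it the weak cocycle
condition gives $\phi_{HJ}=\phi_{IJ}\circ\phi_{HI}$ for all intermediate $I$. Starting from
$M_\emptyset=X$, define recursively
\begin{equation}\label{eq:M}
M_J:=U_J\less\bigcup_{H\subsetneq J}\bigl(S_{HJ}\less\phi_{HJ}(M_H\cap V_{HJ})\bigr).
\end{equation}
The removed sets are closed by (F4). By induction they miss the zero set, since
$\psi_J^{-1}(p)=\phi_{HJ}(\psi_H^{-1}(p))$ for $p\in F_J$. By construction, for all
$H\subset J$ the map $\phi_{HJ}^{-1}$ is defined on $M_{HJ}$ and takes it into
$M_H\cap V_{HJ}$.

Condition (D1) follows from \eqref{eq:S}. For (D2), let $H\subset I\subset J$ and
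$x\in M_{HJ}$, and write $x=\phi_{HJ}(w)$ with $w\in V_{HJ}$. Then
$\phi_{IJ}^{-1}(x)=\phi_{HI}(w)$. This point lies in $M_I$ because $x\in M_{IJ}$, it lies
in $S_{HI}$ by (F4), and $\phi_{HI}^{-1}$ takes it to $w$.
\end{proof}

\begin{prop}\label{prop:shrink}
Let $\Kk$ be a filtered weak atlas and let $C_i\subset F_i$ be compact sets. Then $\Kk$ has
a tame shrinking with $C_i\subset F'_i$ for all $i$.
\end{prop}

\begin{proof}
Enlarge the compact sets $C_i\subset F_i$ so that they cover $X$. By adding finitely many
points, arrange also that $C_J:=\bigcap_{i\in J}C_i$ is nonempty whenever $F_J$ is. Here
$C_\emptyset=X$.

Take the descending system of Lemma~\ref{le:weak}. Lemma~\ref{le:ext} with
$\Dd=\{\emptyset\}$ extends the function $\dist(\cdot,C_i)$ on $X$ to a compatible family,
which we view as one function $g_i$ on $\bigsqcup_I M_I$. Put $g_J:=\max_{i\in J}g_i$ and
$g_\emptyset:=0$. Having no new zeros, $g_i$ can vanish only on the zero sets
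$\s_I^{-1}(0)$, and there it equals $\dist(\psi_I(\cdot),C_i)$. Hence
\begin{equation}\label{eq:zeros}
\{x\in M_I\,|\,g_J(x)=0\}=\psi_I^{-1}(C_J)\qquad\text{for } I\subset J.
\end{equation}

Choose open neighbourhoods $W_I\sqsubset M_I$ of the compact sets $\psi_I^{-1}(C_I)$. For
$I\subset J$ the sets
$$
P_{IJ}:=\ov{W_I}\less\phi_{IJ}^{-1}(W_J),\qquad
Q_{IJ}:=(\ov{W_J}\cap S_{IJ})\less\phi_{IJ}(W_I\cap U_{IJ})
$$
are compact, the second by (F4). By \eqref{eq:zeros} the function $g_J$ has no zero on
either of them, because for $p\in C_J$ the map $\phi_{IJ}$ takes
$\psi_I^{-1}(p)\in W_I\cap U_{IJ}$ to $\psi_J^{-1}(p)\in W_J$. So there is $\delta>0$ with
$g_J\ge\delta$ on $P_{IJ}$ and on $Q_{IJ}$, for all $I\subset J$. Define
$$
W_{IJ}:=\{x\in W_I\,|\,g_J(x)<\delta\},\qquad U'_J:=W_{JJ}.
$$

\noindent
{\bf Claim:} {\it We have $W_{IJ}\subset U_{IJ}$, and $\phi_{IJ}$ restricts to a bijection
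$W_{IJ}\to U'_J\cap S_{IJ}$ that preserves $g_1,\dots,g_N$.}

\medskip
A point $x\in W_{IJ}$ is not in $P_{IJ}$, so $y=\phi_{IJ}(x)$ is defined and lies in
$W_J$. A point $y\in U'_J\cap S_{IJ}$ is not in $Q_{IJ}$, so $y=\phi_{IJ}(x)$ for some
$x\in W_I$. In both cases $y\in W_J\cap S_{IJ}\subset M_{IJ}$, so compatibility gives
$g_i(x)=g_i(y)$ for all $i$. In particular $g_J(x)=g_J(y)<\delta$, and the Claim follows.

\medskip
We now check the conditions of Remark~\ref{rmk:check} for the open sets
$U'_J\sqsubset U_J$. Since $\phi_{IJ}$ is injective with image in $S_{IJ}$, the Claim gives
$\phi_{IJ}^{-1}(U'_J)=W_{IJ}\subset U'_I$. Thus $U'_{IJ}=W_{IJ}$. Condition (T1) holds
because $g_{J\cup K}=\max(g_J,g_K)$. Condition (T2) is the restriction of the bijection in
the Claim to $\{g_K<\delta\}$. Finally $F'_J=W_{\emptyset J}\supset C_J$, which gives
$U'_\emptyset=X$ and \eqref{eq:cover}.
\end{proof}

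\section{Concordances of tame shrinkings}

It remains to prove part (iii) of Theorem~\ref{thm:main}. Throughout this section $\Kk^0$
and $\Kk^1$ are tame shrinkings of a filtered weak atlas $\Kk$. We first construct the
concordance and then its metric.

\subsection{Construction of tame concordances}

McDuff and Wehrheim point out in \cite[Remarks~3.3.4, 4.2.8]{MW} that one can pass from
$\Kk^0$ to $\Kk^1$ through their intersection, provided that its footprints satisfy
\eqref{eq:cover}. We remove this proviso by going through a third shrinking with large
footprints.

\begin{prop}\label{prop:conc}
There is a tame shrinking $\Ll$ of $[0,1]\times\Kk$ that satisfies \eqref{eq:collar} with
$\eps=\frac15$. It can be chosen preshrunk if $\Kk^0$ and $\Kk^1$ are preshrunk.
\end{prop}

\begin{proof}
Apply Proposition~\ref{prop:shrink} twice with $C_i=\ov{F^0_i}\cup\ov{F^1_i}$. This gives a
preshrunk tame shrinking $\Kk^*$ of $\Kk$ with $F^*_I\supset F^0_I\cup F^1_I$ for all $I$.
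Let $T_0=[0,\frac25]$, $T_*=[\frac15,\frac45]$, $T_1=[\frac35,1]$, and put
\begin{equation}\label{eq:L}
L_I:=\bigl([0,1]\times U_I\bigr)\less\bigcup_{a\in\{0,*,1\}}T_a\times(U_I\less U^a_I).
\end{equation}
This set is open. As $t$ runs from $0$ to $1$, its slices at $t$ are successively
$$
U^0_I,\qquad U^0_I\cap U^*_I,\qquad U^*_I,\qquad U^*_I\cap U^1_I,\qquad U^1_I .
$$
Hence $L_I$ is precompact, $L_\emptyset=[0,1]\times X$, and \eqref{eq:collar} holds. Each
slice has the same footprints as one of $\Kk^0,\Kk^*,\Kk^1$, which gives \eqref{eq:cover}.
Conditions (T1) and (T2) can be checked slice by slice. They pass from two shrinkings to
their intersection, because both \eqref{eq:UIJ} and the injective maps $\phi_{IJ}$ commute
with intersections. So the $L_I$ define a tame shrinking $\Ll$ by Remark~\ref{rmk:check}.

Suppose now that each $\Kk^a$ is a shrinking of a tame shrinking of $\Kk$ with domains
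$\widetilde U^a_I$. Define $\widetilde L_I$ as in \eqref{eq:L}, using these domains and the
intervals $\widetilde T_0=[0,\frac13]$, $\widetilde T_*=[\frac13,\frac23]$,
$\widetilde T_1=[\frac23,1]$. Each $T_a$ is a neighbourhood of $\widetilde T_a$ in $[0,1]$.
So if $(t,x)\in\ov{L_I}$ and $t\in\widetilde T_a$, then
$x\in\ov{U^a_I}\subset\widetilde U^a_I$. This shows that $L_I\sqsubset\widetilde L_I$. The
sets $\widetilde L_I$ inherit \eqref{eq:cover} from the $L_I$, and they satisfy the other
conditions for the same reasons as above. Thus they define an intermediate tame shrinking.
\end{proof}

\subsection{Construction of collared metrics}

For a set $Z$ with a bounded metric $d$, the Kuratowski map $z\mapsto d(z,\cdot)$ is a
bounded isometric map into the space $\ell^\infty(Z)$ of bounded functions with the
supremum norm. We will patch three such maps.

\begin{prop}\label{prop:collar}
Let $\Ll$ be as in Proposition~\ref{prop:conc}, and let $d^0,d^1$ be admissible metrics on
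$|\Kk^0|,|\Kk^1|$. Then $|\Ll|$ has an admissible metric $D$ that satisfies
\eqref{eq:metcollar} with $\eps=\frac1{10}$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:cube} there is an admissible metric $d$ on $|\Ll|$. Consider the
subsets $\Omega_\alpha=A^\alpha_{1/5}\times|\Kk^\alpha|$ for $\alpha=0,1$ and
$\Omega_2=|\Ll|$, and on them the maps
$$
k_\alpha(t,x):=d^\alpha(x,\cdot)\in\ell^\infty(|\Kk^\alpha|),\qquad
k_2(p):=d(p,\cdot)\in\ell^\infty(|\Ll|).
$$
For $j=0,1,2$ the map $(\tau,k_j)$ is injective on $\Omega_j$. By admissibility, its
composite with $\pi$ embeds the open subset $L_I\cap\pi^{-1}(\Omega_j)$ of $L_I$.

Choose a continuous function $\beta_0:[0,1]\to[0,1]$ that equals $1$ on $[0,\frac1{10}]$ and
has support in $[0,\frac15)$. Put $\beta_1(t)=\beta_0(1-t)$ and
$\beta_2=1-\beta_0-\beta_1$. Extend each $\beta_j(\tau)k_j$ by zero outside $\Omega_j$, and
define
$$
G:=\bigl(\tau,\ \beta_0(\tau)k_0,\ \beta_1(\tau)k_1,\ \beta_2(\tau)k_2\bigr),\qquad
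D(p,q):=\|G(p)-G(q)\|,
$$
where $\|\cdot\|$ is the sum of the norms of the four components. The map $G$ is bounded,
and $G\circ\pi$ is continuous on each $L_I$.

Given $p\in|\Ll|$, pick $j$ with $\beta_j(\tau(p))>0$. If $G(q)=G(p)$, then
$\tau(q)=\tau(p)$, so $q\in\Omega_j$ and $k_j(q)=k_j(p)$. Hence $q=p$, and $D$ is a metric.
Similarly, if $G(p_n)\to G(p)$, then $\tau(p_n)\to\tau(p)$, so $p_n\in\Omega_j$ for large
$n$, and dividing by $\beta_j(\tau(p_n))$ gives $k_j(p_n)\to k_j(p)$. When $p_n=\pi(z_n)$ and
$p=\pi(z)$ with $z_n,z\in L_I$, this forces $z_n\to z$. Thus $D$ is admissible.

On the collar $A^\alpha_{1/10}\times|\Kk^\alpha|$ we have $\beta_\alpha=1$, while the other
two cutoff functions vanish. This gives the first condition in \eqref{eq:metcollar}. The
second follows from $D(p,q)\ge|\tau(p)-\tau(q)|$.
\end{proof}

\end{document}
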